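\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.96in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Sharp $L^p$ Poincar\'e Inequality on the Hamming Cube]{The Sharp Constant in the $L^p$ Poincar\'e Inequality on the Hamming Cube, $3/2\le p\le 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\bE|f|^p-|\bE f|^p\le \bE|\nabla f|^p$ for all real functions on the Hamming cube and all $3/2\le p\le 2$. The constant $1$ is sharp. This answers a question of Ivanisvili, Nazarov and Volberg in that range of $p$. For $5/3\le p\le2$ the inequality holds on every product space, so the Efron--Stein inequality extends to $L^p$ with no loss in the constant. Both results fail for $p$ near $1$. The main step shows that the dyadic square function, whose norm on $L^q$ exceeds $1$ for $q>2$, becomes a contraction for $2\le q\le3$ once its martingale differences are averaged over all orderings of the variables.
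\end{abstract}
\maketitle

\section{Introduction}

This paper concerns sharp constants for two square functions. One is the dyadic square function
$$
Sg=\Big(\sum_{k\ge1}(d_kg)^2\Big)^{1/2},
$$
where $d_kg$ are the dyadic martingale differences of a function $g$ on $[0,1)$. The other is the length of the gradient on the Hamming cube $\{-1,1\}^n$,
$$
|\nabla f|(x)=\Big(\sum_{j=1}^n\Big(\frac{f(x)-f(x^{j})}{2}\Big)^2\Big)^{1/2},
$$
where $x^j$ is $x$ with its $j$th sign reversed. The cube carries the uniform measure. For $1\le p\le2$, let $C_p$ be the least constant such that
\begin{equation}\label{E:INV}
\bE|f|^p-|\bE f|^p\le C_p\,\bE|\nabla f|^p
\end{equation}
for all $n$ and all real $f$. Applied to $f-\bE f$, this gives the $L^p$ Poincar\'e inequality
\begin{equation}\label{E:Poin}
\bE|f-\bE f|^p\le C_p\,\bE|\nabla f|^p .
\end{equation}
The function $f=x_1$ shows that no constant below $1$ works in either inequality.

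Sharp constants for $S$ can be found with Bellman functions. The weak $(1,1)$ constant was conjectured by Bollob\'as \cite{Bol} and established by Os\k{e}kowski \cite{Os}; Holmes, Ivanisvili and Volberg \cite{HIV} gave a second proof. For $q\ge2$ the norm of $S$ on $L^q$ is $1/s_q$, where $s_q$ is the first positive zero of ${}_1F_1(-\frac q2,\frac12,\frac{x^2}2)$ (Davis \cite{Davis}, Wang \cite{Wang}). Ivanisvili, Nazarov and Volberg \cite{INV} carried this theory to the cube by dualizing the Bellman function of Davis. They proved $C_p\le s_{p'}^{-p}$, where $p'=p/(p-1)$, and raised the problem of finding the best constants in \eqref{E:INV} and \eqref{E:Poin} for $1\le p<2$. Their bound exceeds $1$ for every $p<2$.

\medskip

The case $p=1$ has its own history. Talagrand \cite{Tal} proved that $C_1$ is finite, Ben Efraim and Lust-Piquard \cite{BELP} obtained $C_1\le\pi/2$, and Ivanisvili, Li, van Handel and Volberg \cite{ILHV} made this inequality strict. Recently Han and Wang \cite{HW} proved that $C_1=\sqrt{\pi/2}$, which is the Gaussian constant. For Boolean-valued functions, sharp Poincar\'e inequalities were found in \cite{DIR,DIRX}. For real-valued functions, to our knowledge, the best constant has not been determined for any $p\in(1,2)$. Our main result determines it on half of this interval.

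\begin{theorem}\label{T:Cube}
Let $3/2\le p\le2$. For every $n$ and every $f:\{-1,1\}^n\to\bR$,
\begin{equation}\label{E:Main}
\bE|f|^p-|\bE f|^p\le\bE|\nabla f|^p .
\end{equation}
Thus the best constant in both \eqref{E:INV} and \eqref{E:Poin} is $1$. For $1\le p\le3/2$ one has $C_p\le(\pi/2)^{3/2-p}$.
\end{theorem}

So in this range a single coordinate is extremal. At $p=1$, by contrast, the best constant is approached by functions of $(x_1+\dots+x_n)/\sqrt n$.

On a general product of probability spaces $(\Omega_j,\mu_j)$, put
$$
|\nabla f|^2=\sum_{j=1}^n\Var_jf ,
$$
where $\Var_j$ is the variance in the $j$th variable. On the cube this agrees with the definition above. For $p=2$, \eqref{E:Main} is then the Efron--Stein inequality \cite{ES}. Versions of that inequality for other moments, with other constants, appear in \cite{BG,BBLM}.

\begin{theorem}\label{T:Product}
Let $5/3\le p\le2$. Then \eqref{E:Main} holds for every integrable real function $f$ on every finite product of probability spaces.
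\end{theorem}

We do not determine $C_p$ for $1<p<3/2$, and we do not claim that the endpoints $3/2$ and $5/3$ are optimal. Some restriction on $p$ is necessary: by Remark \ref{R:Fail}, \eqref{E:Main} fails on the cube for $p\le1.06$, and on general products for $p\le4/3$.

\medskip

Here is the link with $S$. Each ordering of the coordinates identifies the cube with the dyadic intervals of length $2^{-n}$. Take the martingale difference of $g=\sum_A\hat g(A)x^A$ at the step when $x_j$ is revealed, and average it over all orderings. The result is $\sum_{A\ni j}\hat g(A)x^A/|A|$. We call the $\ell^2$ norm in $j$ of these averages the \emph{averaged square function}, and denote it by $|Tg|$. Minkowski's inequality gives $\|Tg\|_q\le s_q^{-1}\|g\|_q$. We show that the averaging removes the factor $s_q^{-1}$ when $2\le q\le3$, and Theorem \ref{T:Cube} follows by duality.

In Section \ref{S:Props} we define $T$ on any product space and collect its properties. The $L^2$ norm of $g$ controls the mean of $|Tg|$ together with \emph{twice} its variance. Also, the tails of $|Tg|$ satisfy an $L^2$ bound whose constant tends to $1/2$. In Section \ref{S:Product} these two facts give Theorem \ref{T:Product}. At $q=3$ the variance estimate has nothing to spare, and in Section \ref{S:Cube} we supply the missing gain on the cube. It comes from the fact that a nearly linear function of nearly constant modulus has a constrained quadratic part. Section \ref{S:End} proves the $L^\infty$ bound for $T$ on the cube. The constant there is that of Han and Wang; our proof uses the Koebe distortion theorem.

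\section{Properties of the Averaged Square Function}\label{S:Props}

Let $\Omega=\prod_j\Omega_j$ carry the product measure. We assume that each $\Omega_j$ is finite and that all its points have positive mass. This assumption is removed at the end of Section \ref{S:Product}.

Write $\bE_j$ for integration in the $j$th variable, and $\cH=\bigoplus_jL^2(\mu_j)$. The gradient $\nabla f(x)\in\cH$ is the vector whose $j$th component is the function
$$
t\mapsto f(x_1,\dots,x_{j-1},t,x_{j+1},\dots,x_n)-\bE_jf(x).
$$
Its length is $|\nabla f|(x)$. On the cube we identify it with the vector in $\bR^n$ of partial derivatives of the multilinear polynomial $f$.

We use the Hoeffding decomposition $g=\sum_Ag_A$. Here $g_A$ depends only on the variables in $A\subseteq\{1,\dots,n\}$, and $\bE_jg_A=0$ for $j\in A$. Put $g_k=\sum_{|A|=k}g_A$ and $W_k=\bE g_k^2$.

\begin{definition}
For $g:\Omega\to\bR$, let
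$$
Tg:=\sum_{k\ge1}\frac1k\nabla g_k .
$$
\end{definition}

On the cube this is the operator used in \cite{ILHV}. Throughout the paper we attach to $g$ the quantities
\begin{gather*}
m=\bE g,\qquad v=Tg,\qquad \lambda=\bE v,\qquad y=|v|,\qquad a=\bE y,\qquad V=\Var y,\\
\delta=a^2-|\lambda|^2,\qquad \rho=\sum_{k\ge3}\Big(1-\frac2k\Big)W_k,\qquad Z(K)=\bE(|g|-K)_+^2 .
\end{gather*}
Both $\delta$ and $\rho$ are nonnegative.

\subsection{Basic Properties}

\begin{prop}\label{P:Basic}
The operator $T$ has the following properties.
\begin{enumerate}[label=\textbf{\arabic*)}]
\item \textbf{Covariance Identity:} $\bE fg=\bE f\,\bE g+\bE\La\nabla f,Tg\Ra$.
\item \textbf{Energy Identity:} We have $|\lambda|^2=W_1$ and $\bE|v-\lambda|^2=\sum_{k\ge2}W_k/k=V+\delta$. Consequently
\begin{equation}\label{E:Energy}
\bE g^2=m^2+|\lambda|^2+2\,\bE|v-\lambda|^2+\rho=m^2+a^2+2V+\delta+\rho .
\end{equation}
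\item \textbf{Endpoint Bound:} $\|Tg\|_\infty\le2\|g\|_\infty$.
\item \textbf{Tail Estimate:} Suppose that $\|T\|_{L^\infty\to L^\infty}\le\kappa$. Then for all $K>0$,
\begin{equation}\label{E:Tail}
\bE(y-\kappa K)_+^2\le\frac12\Big(1+\frac{a}{\kappa K}\Big)Z(K).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We have
$$
\bE\La\nabla f,\nabla g\Ra=\sum_j\bE(f-\bE_jf)(g-\bE_jg)=\sum_kk\,\bE f_kg_k ,
$$
which gives \textbf{1)}. The field $\nabla g_1$ is constant, and $\nabla g_k$ has mean zero for $k\ge2$. Hence $\lambda=\nabla g_1$, and the same formula yields $|\lambda|^2=W_1$ and $\bE|v-\lambda|^2=\sum_{k\ge2}W_k/k$. Since also $\bE|v-\lambda|^2=\bE y^2-|\lambda|^2=V+\delta$, we obtain \textbf{2)}.

For \textbf{3)}, fix $x\in\Omega$ and put $\xi=(\xi_j)=Tg(x)$. Each $\xi_j$ has mean zero. Given $s\in(0,1)$, let $b_j\in\{0,1\}$ be independent with $\bP(b_j=1)=s$. Let $X$ be obtained from $x$ by resampling the coordinates with $b_j=1$. Then
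$$
\bE\Big[g_A(X)\sum_jb_j\xi_j(X_j)\Big]=s(1-s)^{|A|-1}\La\nabla g_A(x),\xi\Ra .
$$
Divide by $s$, integrate in $s$, and sum over $A$ to get
$$
|\xi|^2=\int_0^1\bE\Big[g(X)\sum_jb_j\xi_j(X_j)\Big]\frac{ds}s .
$$
The variables $b_j\xi_j(X_j)$ are independent and centered, and their sum has variance $s|\xi|^2$. So $|\xi|^2\le\|g\|_\infty|\xi|\int_0^1s^{-1/2}\,ds=2\|g\|_\infty|\xi|$.

For \textbf{4)}, write $g=g'+h$ with $|g'|\le K$ and $|h|=(|g|-K)_+$. Put $\phi=(y-\kappa K)_+\,v/y$, with $\phi=0$ where $y=0$. Since $|Tg'|\le\kappa K$, we have $|\phi|^2\le\La\phi,Th\Ra$ pointwise. By \eqref{E:Energy} applied to $h$,
$$
|\bE Th|^2+2\,\bE|Th-\bE Th|^2\le \bE h^2=Z(K).
$$
Splitting $\phi$ and $Th$ into their means and the remainders, and using the Cauchy--Schwarz inequality, we get
$$
(\bE|\phi|^2)^2\le\Big(|\bE\phi|^2+\frac12\bE|\phi-\bE\phi|^2\Big)Z(K)=\frac12\big(\bE|\phi|^2+|\bE\phi|^2\big)Z(K).
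$$
Finally, $|\bE\phi|^2\le\bP(y>\kappa K)\,\bE|\phi|^2\le\frac a{\kappa K}\bE|\phi|^2$ by Markov's inequality.
\end{proof}

On the cube we need a better constant in \textbf{3)}. The following bound is proved in Section \ref{S:End}.

\begin{theorem}\label{T:End}
On the Hamming cube, $\|Tg\|_\infty\le\sqrt{\pi/2}\,\|g\|_\infty$.
\end{theorem}

\subsection{Interpolation and Duality}
Our aim is the inequality
\begin{equation}\label{E:Dual}
|\bE g|^q+\bE|Tg|^q\le\bE|g|^q\qquad\text{for all }g .
\end{equation}
For $q=2$ it follows from \eqref{E:Energy}. The next proposition reduces each of our theorems to one other value of $q$. Its proof is the exact form of real interpolation, as in Peetre \cite{Peetre}.

\begin{prop}\label{P:Interp}
Suppose that \eqref{E:Dual} holds for $q=r>2$, and that $\|T\|_{L^\infty\to L^\infty}\le\kappa$. Then \eqref{E:Dual} holds for $2\le q\le r$, and \eqref{E:Main} holds for $r'\le p\le2$. For $1\le p\le r'$,
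$$
\bE|f|^p-|\bE f|^p\le\kappa^{\,r-(r-1)p}\,\bE|\nabla f|^p .
$$
\end{prop}

\begin{proof}
Let $2<q<r$ and $\theta=(q-2)/(r-2)$. For $t>0$ and $s\ge0$ put
$$
\Lambda_t(s)=\min\{s_0^2+ts_1^r:\ s_0,s_1\ge0,\ s_0+s_1=s\}.
$$
This function increases with $s$. We have $\Lambda_t(s)=s^2\Lambda_{ts^{r-2}}(1)$, and $\Lambda_t(1)$ is comparable to $\min(1,t)$. Therefore $\int_0^\infty\Lambda_t(s)t^{-\theta-1}dt=c\,s^q$ with $0<c<\infty$.

Split $g=g'+g''$ so that $|g'|^2+t|g''|^r=\Lambda_t(|g|)$ pointwise. Then $\Lambda_t(|Tg|)\le|Tg'|^2+t|Tg''|^r$, and similarly for $\bE g$. The cases $q=2$ and $q=r$ of \eqref{E:Dual} give
$$
\Lambda_t(|\bE g|)+\bE\Lambda_t(|Tg|)\le\bE\Lambda_t(|g|).
$$
Integrating against $t^{-\theta-1}dt$ proves \eqref{E:Dual}.

Now let $q>r$. Write $g=g'+h$ with $|g'|\le K$ and $|h|=(|g|-K)_+$, and apply \eqref{E:Dual} with exponent $r$ to $h$:
$$
(|\bE g|-K)_+^r+\bE(|Tg|-\kappa K)_+^r\le\bE(|g|-K)_+^r .
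$$
Integrating against $K^{q-r-1}dK$ gives $|\bE g|^q+\kappa^{r-q}\,\bE|Tg|^q\le\bE|g|^q$.

In both cases we have $|\bE g|^q+B^{-q}\bE|Tg|^q\le\bE|g|^q$, with $B=1$ or $B=\kappa^{1-r/q}$. Let $p=q'$. The covariance identity and H\"older's inequality yield
$$
\bE fg\le\big(|\bE f|^p+B^p\,\bE|\nabla f|^p\big)^{1/p}\|g\|_q .
$$
Take the supremum over $\|g\|_q=1$, and note that $p(1-r/q)=r-(r-1)p$. The case $p=1$ follows by continuity.
\end{proof}

\section{The Sharp Inequality on Product Spaces}\label{S:Product}

\begin{theorem}\label{T:52}
Inequality \eqref{E:Dual} holds with $q=5/2$ on every product of finite probability spaces.
\end{theorem}

\begin{proof}
If $m=a=0$ there is nothing to prove. Otherwise we scale $g$ so that $\max(|m|,a)=1$. Put
$$
\Xi(s)=s^{5/2}-\tfrac54s^2+\tfrac14,\qquad 
\Theta(s)=s^{5/2}-a^{5/2}-\tfrac52a^{3/2}(s-a)-\tfrac52(s-a)^2 .
$$
Then $\bE y^{5/2}=a^{5/2}+\frac52V+\bE\Theta(y)$. By \eqref{E:Energy},
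$$
\bE|g|^{5/2}\ge\tfrac54(m^2+a^2)-\tfrac14+\tfrac52V+\bE\Xi(|g|).
$$
One of $|m|$ and $a$ equals $1$ and the other is at most $1$, so $\frac54(m^2+a^2)-\frac14\ge|m|^{5/2}+a^{5/2}$. It remains to show that $\bE\Theta(y)\le\bE\Xi(|g|)$.

The function $\Xi$ is nonnegative on $[0,\infty)$, and $\Xi(1)=\Xi'(1)=0$. Taylor's formula at $1$ gives
\begin{equation}\label{E:Xi52}
\bE\Xi(|g|)\ge\frac58Z(1)+\frac{15}{16}\int_1^\infty K^{-1/2}Z(K)\,dK .
\end{equation}

Next, $\Theta'(s)=\frac52(\chi(s)-\chi(a))$, where $\chi(s)=s^{3/2}-2s$. The function $\chi$ is convex, decreases on $[0,1]$, and satisfies $\chi(2)<\chi(1)$. Hence $\Theta'\ge0$ on $[0,a]$ and $\Theta'\le0$ on $[a,2]$. It follows that $\Theta\le0$ on $[0,2]$ and $\Theta'(2)\le0$. Also $\frac12\Theta''(2)=\frac{15}8\sqrt2-\frac52<\frac16$. Taylor's formula at $2$ now gives, for all $s\ge0$,
$$
\Theta(s)\le\frac16(s-2)_+^2+\frac{15}{16}\sqrt2\int_1^\infty K^{-1/2}(s-2K)_+^2\,dK .
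$$
Apply \eqref{E:Tail} with $\kappa=2$ and $a\le1$:
$$
\bE\Theta(y)\le\frac18Z(1)+\frac{15}{16}\int_1^\infty\sqrt2\Big(\frac12+\frac1{4K}\Big)K^{-1/2}Z(K)\,dK .
$$
The factor $\sqrt2(\frac12+\frac1{4K})$ is less than $1.07$ for $1\le K\le5/4$, and less than $1$ for $K\ge5/4$. Since $Z$ is nonincreasing,
$$
\bE\Theta(y)\le\Big(\frac18+\frac{0.07}4\Big)Z(1)+\frac{15}{16}\int_1^\infty K^{-1/2}Z(K)\,dK .
$$
This is at most the right side of \eqref{E:Xi52}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Product}]
For finite $\Omega_j$, combine Theorem \ref{T:52} with Proposition \ref{P:Interp}.

For general $\Omega_j$, a bounded $f$ is an $L^2$ limit of functions $f^{(N)}$, each measurable with respect to a product of finite algebras. Since $\bE|\nabla(f-f^{(N)})|^2\le n\|f-f^{(N)}\|_2^2$, inequality \eqref{E:Main} passes to the limit. If $f$ is only integrable, apply \eqref{E:Main} to $\max(-M,\min(f,M))$. This truncation does not increase any $\Var_jf$, so we may let $M\to\infty$.
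\end{proof}

\section{The Sharp Inequality on the Hamming Cube}\label{S:Cube}

For a general exponent $q$ and $a=1$, the second order term in $\bE y^q$ is $\frac12q(q-1)V$, while \eqref{E:Energy} contributes $qV$ to $\bE|g|^q$. These agree at $q=3$. So at this exponent the third moment of $y-1$ has to be controlled by other means.

\begin{theorem}\label{T:3}
Inequality \eqref{E:Dual} holds with $q=3$ on the Hamming cube.
\end{theorem}

Theorem \ref{T:Cube} follows from this by Proposition \ref{P:Interp}, with $r=3$ and $\kappa=\sqrt{\pi/2}$.

In the rest of this section we take $\kappa=1.26$, which Theorem \ref{T:End} allows. As before, we scale $g$ so that $\max(|m|,a)=1$. Put
$$
R_2=\bE(y-\kappa)_+^2,\qquad R_3=\bE(y-\kappa)_+^3,\qquad \zeta=\bE(|g|-1)^2,
$$
and let now $\Xi(s)=s^3-\frac32s^2+\frac12=(s-1)^2(s+\frac12)$. By \eqref{E:Energy},
\begin{equation}\label{E:g3}
\bE|g|^3=\tfrac32(m^2+a^2)-\tfrac12+3V+\tfrac32(\delta+\rho)+\bE\Xi(|g|).
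\end{equation}

\subsection{Two Estimates for Third Moments}

\begin{lemma}\label{L:Xi}
We have $\bE\Xi(|g|)\ge R_3+\frac32R_2$ and $\bE\Xi(|g|)\ge R_3+R_2+\frac12\zeta$.
\end{lemma}

\begin{proof}
Put $Z_2=Z(1)$ and $Z_3=\bE(|g|-1)_+^3=3\int_1^\infty Z(K)\,dK$. By \eqref{E:Tail}, $R_2\le0.9Z_2$ and
$$
R_3=3\kappa\int_1^\infty\bE(y-\kappa K)_+^2\,dK\le3\int_1^\infty\Big(0.63+\frac1{2K}\Big)Z(K)\,dK .
$$
Since $Z(K)\le Z_2$ for $K\ge1$,
$$
R_3-Z_3\le3Z_2\int_1^\infty\Big(\frac1{2K}-0.37\Big)_+dK=\frac32\Big(\log\frac1{0.74}-0.26\Big)Z_2\le0.07Z_2 .
$$
On the other hand, $\Xi(s)=(s-1)^3+\frac32(s-1)^2$ for $s\ge1$, and $\Xi(s)\ge\frac12(s-1)^2$ for $0\le s\le1$. Thus
$$
\bE\Xi(|g|)\ge Z_3+Z_2+\tfrac12\zeta\ge R_3+0.93Z_2+\tfrac12\zeta .
$$
Both claims follow from $R_2\le0.9Z_2$ and $\zeta\ge Z_2$.
\end{proof}

\begin{lemma}\label{L:Cubic}
Let $y_0\le\kappa<y_1$. Put $D=\kappa-y_0$, $\varepsilon=y_1-\kappa$ and $\alpha=D+D^2/(4\varepsilon)$. Then
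\begin{equation}\label{E:Cubic}
\bE y^3\le a^3+(2y_0+y_1)V+(a-y_0)^2(y_1-a)+R_3+\alpha R_2 .
\end{equation}
\end{lemma}

\begin{proof}
We claim that
$$
(s-y_0)^2(s-y_1)\le(s-\kappa)_+^3+\alpha(s-\kappa)_+^2 .
$$
For $s\le\kappa$ the left side is nonpositive. For $s=\kappa+\tau$ with $\tau\ge0$, the right side minus the left side equals $\big((D-2\varepsilon)\tau-2D\varepsilon\big)^2/(4\varepsilon)$. This proves the claim.

The function $s^3-(s-y_0)^2(s-y_1)$ is a quadratic polynomial with leading coefficient $2y_0+y_1$. Its mean at $s=y$ is therefore its value at $a$ plus $(2y_0+y_1)V$. Together with the claim, this gives \eqref{E:Cubic}.
\end{proof}

\subsection{Nearly Linear Functions}
The next lemma supplies the gain that is missing at $q=3$. The idea of examining the square of the low degree part of a function goes back to Friedgut, Kalai and Naor \cite{FKN}.

\begin{lemma}\label{L:Linear}
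Suppose that $a=1$, $V<0.18$ and $\delta<0.036$. Then
$$
V\le\tfrac53(m^2+\zeta)+5\rho+2\delta+R_2 .
$$
\end{lemma}

\begin{proof}
The hypotheses give $0.98<|\lambda|\le1$ and $W_2\le2(V+\delta)<0.432$. Put
$$
\omega=\lambda/|\lambda|,\qquad z=\La v,\omega\Ra,\qquad\psi=\tfrac12\La\nabla g_2,\omega\Ra .
$$
Thus $\psi$ is the part of $z$ of degree one.

\smallskip
\emph{Step 1: reduction to $\psi$.} Since $z\le y$,
$$
y^2-z^2-2\kappa(y-z)=(y-\kappa)^2-(z-\kappa)^2\le(y-\kappa)_+^2 .
$$
We have $\bE y^2=1+V$, $\bE z=|\lambda|$ and $1-|\lambda|\le\delta$. Taking expectations gives
$$
V\le\Var z+(2\kappa-1)\delta+R_2\le\Var z+2\delta+R_2 .
$$
The functions $\frac1k\La\nabla g_k,\omega\Ra$ are homogeneous of degree $k-1$, hence orthogonal. Their squared norms are at most $W_k/k$, and $1/k\le1-2/k$ for $k\ge3$. So $\Var z\le\|\psi\|_2^2+\rho$. It remains to prove that
\begin{equation}\label{E:psi}
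\|\psi\|_2^2\le\tfrac53(m^2+\zeta)+4\rho .
\end{equation}

\smallskip
\emph{Step 2: a product bound.} If $h$ is homogeneous of degree $k$, then
\begin{equation}\label{E:Prod}
\|\psi h\|_2^2\le(2k+1)\|\psi\|_2^2\|h\|_2^2 .
\end{equation}
Indeed, write $\psi=\sum_j\psi_jx_j$. The coefficient of $x^A$ in $\psi h$ is $\sum_{j\in A}\psi_j\hat h(A\setminus\{j\})$ if $|A|=k+1$. It is $\sum_{j\notin A}\psi_j\hat h(A\cup\{j\})$ if $|A|=k-1$, and zero otherwise. By the Cauchy--Schwarz inequality, the squares of these coefficients are at most
$$
(k+1)\sum_{j\in A}\psi_j^2\,\hat h(A\setminus\{j\})^2\qquad\text{and}\qquad\|\psi\|_2^2\sum_{j\notin A}\hat h(A\cup\{j\})^2
$$
respectively. Summing over $A$ gives \eqref{E:Prod}.

\smallskip
\emph{Step 3: the square of $g_1+g_2$.} Put $u=g_1+g_2$. Since $g_1=\sum_j\lambda_jx_j$, the part of $g_1g_2$ of degree one is $\La\nabla g_2,\lambda\Ra=2|\lambda|\psi$. The function $g_1^2+g_2^2-1$ is even, so it is orthogonal to $\psi$. Therefore
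$$
4|\lambda|\,\|\psi\|_2^2=\bE\big[\psi(u^2-1)\big]\le\big\||u|-1\big\|_2\,\big(\|\psi\|_2+\|\psi u\|_2\big).
$$
The functions $\psi g_1$ and $\psi g_2$ have opposite parity. By \eqref{E:Prod},
$$
\|\psi u\|_2^2\le(3W_1+5W_2)\|\psi\|_2^2\le5.16\,\|\psi\|_2^2\le(2.28)^2\|\psi\|_2^2 .
$$
It follows that
$$
\|\psi\|_2^2\le\Big(\frac{3.28}{3.92}\Big)^2\big\||u|-1\big\|_2^2\le0.71\,\big\||u|-1\big\|_2^2 .
$$
Now $\||u|-1\|_2\le\sqrt\zeta+\|g-u\|_2$, and $\|g-u\|_2^2=m^2+\sum_{k\ge3}W_k\le m^2+3\rho$. Using $(s+t)^2\le\frac94s^2+\frac95t^2$, we obtain
$$
\|\psi\|_2^2\le0.71\Big(\frac94\zeta+\frac95(m^2+3\rho)\Big)\le1.6\,\zeta+1.3\,m^2+3.9\,\rho .
$$
This proves \eqref{E:psi}.
\end{proof}

\subsection{Proof of Theorem \ref{T:3}}
We use Lemma \ref{L:Cubic} with a different pair $(y_0,y_1)$ in each of three cases.

\smallskip
Case 1): $|m|=1$. By \eqref{E:g3} it suffices to show that $\bE y^3\le\frac32a^2+3V+\bE\Xi(|g|)$. Take $y_0=a/2$ and $y_1=3-a$. Then
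$$
\alpha=1.26-\frac a2+\frac{(1.26-a/2)^2}{4(1.74-a)} .
$$
This is convex in $a\in[0,1]$ and is less than $3/2$ at both endpoints. By \eqref{E:Cubic},
$$
\bE y^3\le\tfrac34a^2+\tfrac12a^3+3V+R_3+\tfrac32R_2 ,
$$
and Lemma \ref{L:Xi} finishes this case.

\smallskip
In the remaining cases $a=1\ge|m|$. Since $\frac32m^2-|m|^3\ge\frac12m^2$, identity \eqref{E:g3} shows that it suffices to prove
\begin{equation}\label{E:Goal}
\bE y^3\le1+3V+\tfrac12m^2+\tfrac32(\delta+\rho)+\bE\Xi(|g|).
\end{equation}

\smallskip
Case 2): $a=1$ and $V\ge0.18$. Take $y_0=0.7$ and $y_1=1.4$, so that $\alpha=1.12$. Then
$$
\bE y^3\le1+2.8V+0.036+R_3+1.12R_2\le1+3V+R_3+\tfrac32R_2 ,
$$
and \eqref{E:Goal} follows from Lemma \ref{L:Xi}.

\smallskip
Case 3): $a=1$ and $V<0.18$. Take $y_0=1$ and $y_1=1.3$, so that $\alpha=0.6825$. Then
$$
\bE y^3\le1+3.3V+R_3+0.7R_2 .
$$
By the second estimate of Lemma \ref{L:Xi}, \eqref{E:Goal} holds provided that
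$$
V\le\tfrac53(m^2+\zeta)+5(\delta+\rho)+R_2 .
$$
If $\delta\ge0.036$, this is true because $5\delta\ge0.18>V$. If $\delta<0.036$, it follows from Lemma \ref{L:Linear}. \qed

\begin{remark}\label{R:Fail}
Inequality \eqref{E:Main} fails for small $p$, already for functions of mean zero.

On the cube, let $N=(x_1+\dots+x_n)/\sqrt n$, $h=1/16$ and $f=\max(-h,\min(N,h))$. Then $|\nabla f|\le1$, and $\nabla f=0$ where $|N|>h+2/\sqrt n$. Since $\sqrt{2/\pi}<0.8$, the central limit theorem gives, for large $n$,
$$
\bE|\nabla f|^p\le0.8h,\qquad \bE|f|^p\ge h^p(1-0.8h).
$$
The ratio $\bE|f|^p/\bE|\nabla f|^p$ is at least $\frac{19}{16}\,16^{1-p}$, which exceeds $1$ for $p\le1.06$.

For general products, take $n$ independent bits, each equal to $0$ with probability $2^{-1/n}$. Let $f=1$ if all the bits vanish, and $f=-1$ otherwise. Then $\bE f=0$ and $\bE|f|^p=1$. As $n\to\infty$, $|\nabla f|^2$ tends to $4\log2$ on $\{f=1\}$, and tends to $0$ uniformly elsewhere. So $\bE|\nabla f|^p\to\frac12(4\log2)^{p/2}$, which is less than $1$ for $p\le4/3$.
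\end{remark}

\section{Proof of the Endpoint Bound on the Cube}\label{S:End}

This section proves Theorem \ref{T:End}. We start from the kernel representation of \cite{ILHV}. For $0<s<1/2$, let $b_j\in\{0,1\}$ be independent with $\bP(b_j=1)=s$. Fix $x$ and put $X_j=x_j(1-2b_j)$. Then $\bE X_j=(1-2s)x_j$ and $\bE[X_j(b_j-s)]=-2s(1-s)x_j$. Testing on monomials, we find that
$$
(Tg)_j(x)=-x_j\int_0^{1/2}\frac{\bE[g(X)(b_j-s)]}{s(1-s)}\,ds .
$$
It therefore suffices to show that for every $\xi\in\bR^n$,
\begin{equation}\label{E:Khin}
\int_0^{1/2}\bE\Big|\sum_j\xi_j(b_j-s)\Big|\frac{ds}{s(1-s)}\le\sqrt{\frac\pi2}\,|\xi| .
\end{equation}
Han and Wang \cite{HW} obtain $C_1=\sqrt{\pi/2}$ by estimating integrals of this kind. They use a Fourier positivity principle to pass to nonnegative coefficients. We give a different argument, which treats all signs at once and compares characteristic functions frequency by frequency.

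\begin{lemma}\label{L:Koebe}
For every $t\in\bR^n$,
\begin{equation}\label{E:Fourier}
\int_0^{1/2}\frac{1-\bE\cos\big(\sum_jt_j(b_j-s)\big)}{s(1-s)}\,ds\le\int_0^{1/2}\frac{1-e^{-s(1-s)|t|^2/2}}{s(1-s)}\,ds .
\end{equation}
\end{lemma}

Assume the lemma for a moment. As in Haagerup's work on Khintchine's inequality \cite{Haa}, we use the formula $|w|=\frac2\pi\int_0^\infty(1-\cos\tau w)\tau^{-2}d\tau$. Take $t=\tau\xi$ in \eqref{E:Fourier} and integrate in $\tau$. The left side of \eqref{E:Khin} is then at most
$$
\sqrt{\frac2\pi}\,|\xi|\int_0^{1/2}\frac{ds}{\sqrt{s(1-s)}}=\sqrt{\frac\pi2}\,|\xi| .
$$

\begin{proof}[Proof of Lemma \ref{L:Koebe}]
We may assume that $\sum_jt_j=0$. To see this, append $N$ coordinates equal to $-\frac1N\sum_jt_j$, let $N\to\infty$, and use Fatou's lemma on the left side. Under this assumption,
$$
F(s):=\bE e^{i\sum_jt_j(b_j-s)}=\prod_j(1-s+se^{it_j})
$$
is a polynomial with $F(0)=F(1)=1$ and $F(1-\bar s)=\overline{F(s)}$. If $F$ is constant, the left side of \eqref{E:Fourier} vanishes, so we assume that it is not. The zeros $s_j=1/(1-e^{it_j})$ of $F$ lie on the line $L=\{\re s=1/2\}$, and $F$ is real on $L$.

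\smallskip
\emph{Step 1: a univalent function.} In the half-plane $\re s<1/2$, take the branch of $-\log F$ that vanishes at $0$. Its derivative $\sum_j1/(s_j-s)$ has positive real part. Since the half-plane is convex, $-\log F$ is univalent.

The map $z=s/(1-s)$ sends this half-plane onto the unit disc, and $dz/z=ds/(s(1-s))$. Define $\Phi(z)=-\log F(s)$. Then $\Phi$ is univalent in the disc and $\Phi(0)=0$.

Let $k(z)=z/(1+z)^2$. As a function of real $\tau$, the expression $i\tau s-\log\frac{1+ze^{i\tau}}{1+z}$ vanishes at $0$ together with its first derivative. Its second derivative is $k(ze^{i\tau})$. Hence
$$
\Phi(z)=\sum_j\int_0^{t_j}(t_j-\tau)\,k(ze^{i\tau})\,d\tau .
$$
This is an integral of rotations of $k$ against a positive measure of mass $|t|^2/2$. Since $\int_0^zk(w)\,dw/w=z/(1+z)$ has real part less than $1/2$ in the disc,
\begin{equation}\label{E:Trace}
\re\int_0^z\Phi(w)\frac{dw}w\le\frac{|t|^2}4,\qquad|z|<1 .
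\end{equation}

\smallskip
\emph{Step 2: a change of contour.} Let $[0,r_*)$ be the largest such interval contained in the image of $\Phi$; possibly $r_*=\infty$. For $0<r<r_*$ put $z(r)=\Phi^{-1}(r)$, let $s(r)$ be the corresponding point of the half-plane, and set $h(r)=-\log|z(r)|$. For $r\ge r_*$ set $h(r)=0$.

The curve $s(r)$ is bounded, because $F(s(r))=e^{-r}$. As $r\to r_*$ it leaves every compact subset of the half-plane. So it approaches $L$, and $h(r)\to0$. If $r_*=\infty$, its distance from the zeros of $F$ is $O(e^{-r/n})$, so $h$ decays exponentially. As $r\to0$, $h(r)=\log(1/r)+O(1)$. Thus $rh(r)\to0$ at both ends of $(0,r_*)$.

The function $G(s)=\int_0^s\frac{1-F(w)}{w(1-w)}\,dw$ is a polynomial. Its derivative is real on the vertical line $L$, so $\re G$ is constant there. The left side of \eqref{E:Fourier} is $\re G(1/2)$. Integrating by parts along the curve, we find that it equals
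$$
\lim_{r\to r_*}\re G(s(r))=-\int_0^{r_*}(1-e^{-r})h'(r)\,dr=\int_0^\infty e^{-r}h(r)\,dr .
$$
In the same way, \eqref{E:Trace} gives
\begin{equation}\label{E:Mass}
\int_0^\infty h(r)\,dr=-\int_0^{r_*}rh'(r)\,dr\le\frac{|t|^2}4 .
\end{equation}

\smallskip
\emph{Step 3: distortion.} Every univalent function $\Phi$ in the disc with $\Phi(0)=0$ satisfies
$$
\Big|\frac{z\Phi'(z)}{\Phi(z)}\Big|\ge\frac{1-|z|}{1+|z|}
$$
(see \cite[Theorem 2.7]{Duren}). At $z=z(r)$ the right side is $\tanh(h(r)/2)$. Hence
$$
|h'(r)|\le\frac1{|z\Phi'(z)|}\le\frac1{r\tanh(h(r)/2)} ,\qquad 0<r<r_* .
$$
It follows that $M(r)=r\cosh^2(h(r)/2)$ is nondecreasing on $(0,\infty)$.

Define $h_0\ge0$ by $r\cosh^2(h_0(r)/2)=\max(r,|t|^2/8)$. For $u>0$, we have $h_0(r)>u$ exactly when $r<|t|^2/(8\cosh^2(u/2))$. Therefore $\int_0^\infty h_0(r)\,dr=|t|^2/4$, and
$$
\int_0^\infty e^{-r}h_0(r)\,dr=\int_0^\infty\Big(1-\exp\Big(-\frac{|t|^2}{8\cosh^2(u/2)}\Big)\Big)du .
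$$
The substitution $s=1/(1+e^u)$ turns the last integral into the right side of \eqref{E:Fourier}.

Where $M(r)\le|t|^2/8$, we have $h\le h_0$. Where $M(r)>|t|^2/8$, we have $h\ge h_0$, because also $M(r)\ge r$. Since $M$ is monotone, there is $r_0\ge0$ such that $h\le h_0$ on $(0,r_0)$ and $h\ge h_0$ on $(r_0,\infty)$. By \eqref{E:Mass},
$$
\int_0^\infty e^{-r}(h-h_0)\,dr\le e^{-r_0}\int_0^\infty(h-h_0)\,dr\le0 .
$$
This is \eqref{E:Fourier}.
\end{proof}

\end{document}
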